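\documentclass[12pt,reqno,fleqn]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\triangle}
\newcommand{\La}{\Lambda}
\newcommand{\Cm}{\mathcal{C}_m}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Generators and relations for gauge transformations]{Generators and relations for the gauge transformations of the constrained semi-discrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge transformations of the $k$-constrained $m$-component semi-discrete KP (cdKP) hierarchy are described by generators and relations. Up to a lattice shift, every rational gauge operator between two cdKP Lax operators is a product of elementary operators $T_d$ and $T_i$ whose intermediate Lax operators all lie in the same hierarchy. No more factors are needed than in the unconstrained case. Any two such products for the same operator are related by permutability and cancellation inside the hierarchy. We also give determinant formulas for all transformations of difference type, and a criterion for the number of components to be reducible.
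\end{abstract}

\maketitle

\section{Introduction}

The semi-discrete Kadomtsev--Petviashvili (dKP) hierarchy \cite{Ku,HI} is a lattice counterpart of the KP hierarchy. Its Lax operator $L$ is a series in $\D=\La-1$, where $\La$ shifts the discrete variable $n$. New solutions are produced from old ones by two elementary gauge transformations, the difference type $T_d$ and the integral type $T_i$ \cite{Oe96}, and their products have determinant representations \cite{LiuCH}.

The constrained dKP (cdKP) hierarchy is singled out by the condition $(L^k)_-=\sum_{i=1}^m q_i\D^{-1}r_i$. An elementary transformation usually raises the number $m$ of components, so its generating function has to be special. Two choices are known from the continuous theory: eigenvectors of $L^k$ \cite{Oe93}, and the functions $q_i,r_i$ themselves \cite{ANP}. Li, Cheng and He \cite{LCH} carried the second choice over to the cdKP hierarchy and found $\D$-Wronskian formulas for the single-channel chain of $T_d$. Li and He \cite{LH} treated multi-channel chains and, following \cite{OS}, determined which $\D$-Wronskians over the free operator are constrained. Mu, Chen, Cheng and He \cite{MCCH} combined both choices and both types, for a generalized constraint. Related solutions of the constrained mKP and CKP hierarchies were given recently in \cite{ZCG,CCW}.

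These results leave open whether the known steps generate all gauge transformations of the cdKP hierarchy, because a chain of dKP transformations can leave the hierarchy and come back. For the KP hierarchy, Helminck and van de Leur \cite{HL2} showed that commensurable points of the Grassmannian are joined by elementary transformations. They characterized the transformations which preserve the Gelfand--Dickey reductions, that is, the case $m=0$, and the Wronskian solutions of the constrained KP hierarchy. For $m=0$ the operator $L^k$ acts on the kernel of a differential gauge operator, and an invariant flag gives a factorization; compare \cite{LSV}. For $m\ge1$ there is no such action. To our knowledge, neither a factorization theorem for transformations of mixed type nor a complete set of relations has been given in this case.

The aim of this paper is to prove both, for all $k$ and $m$, for arbitrary seeds over the coefficient rings of Section \ref{s2}, and also for the generalized constraint of \cite{MCCH}. We show that every chain of dKP transformations between two cdKP operators can be replaced by a chain of the least possible length which stays in the cdKP hierarchy (Theorem \ref{gen}). Up to a shift, the same holds for every rational gauge operator (Theorem \ref{rat}). We then show that permutability and cancellation, used only inside the hierarchy, give all relations between such chains (Theorem \ref{rel}). The constraint has a real effect here. In the dKP hierarchy one may always apply all the $T_d$ first, but in the cdKP hierarchy this can be impossible for chains of any length (Example \ref{order}). The main tools are the submodularity of the number of components and Kronecker's normal form of a matrix pencil.

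The plan of the paper is the following. Section \ref{s2} fixes the hierarchy and the coefficient ring. Section \ref{s3} computes the number of components after a gauge transformation. The factorization is proved in Section \ref{s4} and the relations in Section \ref{s5}. Section \ref{s6} gives the determinant formulas, of which the single-channel formulas of \cite{LCH} are the case of one Kronecker block. Section \ref{s7} contains conclusions and discussions.

\section{The cdKP hierarchy and its coefficient ring}\label{s2}

Let $F$ be a commutative $\C$-algebra, whose elements we regard as functions of $n,t_1,t_2,\dots$. It carries an automorphism $\La$ and derivations $\partial_l=\partial/\partial t_l$, all commuting. A pseudo-difference operator is a series $X=\sum_{j\le d}a_j\La^j$ with $a_j\in F$, where $\La\circ a=\La(a)\La$. In particular $\D^{-1}=\sum_{j\geq1}\La^{-j}$. We write $X_{\ge s}$ for the part with $j\ge s$, and put $X_+=X_{\ge0}$ and $X_-=X-X_+$. Expansion in powers of $\D$ gives the same $X_\pm$. The adjoint is defined by $(a\La^j)^*=\La^{-j}\circ a$.

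We call $X$ a \emph{difference operator} if $X=X_+$, and \emph{local} if it is a finite sum. The notation $X\equiv Y$ means that $X-Y$ is local. The action of a local operator $P$ on a function $f$ is written $P(f)$.

\begin{lemma}
Let $B$ be a difference operator, $P$ a local operator, and $q,r,h,\Omega\in F$. Then
\begin{align}
&(Bq\D^{-1}r)_-=B(q)\D^{-1}r,\qquad (q\D^{-1}rB)_-=q\D^{-1}B^*(r),\label{i1}\\
&Pq\D^{-1}r\equiv P(q)\D^{-1}r,\qquad q\D^{-1}rP\equiv q\D^{-1}P^*(r),\label{i2}\\
&\D^{-1}\circ\D(\Omega)\circ\D^{-1}=\Omega\D^{-1}-\D^{-1}\La(\Omega),\label{i3}\\
&B(q\Omega)=B(q)\Omega+(Bq\D^{-1}r)_+(h)\quad\text{if }\D(\Omega)=rh.\label{i4}
\end{align}
\end{lemma}
\begin{proof}
The operator $P\circ q-P(q)$ is divisible by $\D$ on the right, and $rP-P^*(r)$ is divisible by $\D$ on the left. The quotients are local, and they are difference operators if $P$ is one. This gives (\ref{i1}), (\ref{i2}) and (\ref{i4}). Identity (\ref{i3}) follows from $\D\circ\Omega=\La(\Omega)\D+\D(\Omega)$.
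\end{proof}

By a \emph{Lax operator} we mean a solution $L=\D+\sum_{j\ge0}u_j\D^{-j}$ of the dKP hierarchy
\begin{equation}\label{lax}
\partial_lL=[B_l,L],\qquad B_l=(L^l)_+,\qquad l=1,2,\dots.
\end{equation}
The coefficient $u_0$ is kept because gauge transformations change it. The eigenfunctions and the adjoint eigenfunctions form the complex vector spaces
\begin{align*}
&E(L)=\{h\in F:\ \partial_lh=B_l(h)\text{ for all }l\},\\
&E^*(L)=\{r\in F:\ \partial_lr=-B_l^*(r)\text{ for all }l\}.
\end{align*}
Linear independence and dimension always refer to $\C$.

Fix integers $k\ge1$ and $s\le k$. For $m\ge0$, let $\Cm$ be the set of Lax operators with
\begin{equation}\label{cdkp}
L^k=(L^k)_{\ge s}+\sum_{i=1}^mq_i\La^s\D^{-1}r_i,\qquad q_i\in E(L),\quad r_i\in E^*(L).
\end{equation}
Some of the $q_i,r_i$ may vanish. The case $s=0$ is the usual cdKP hierarchy, and \cite{LCH} has $k=1$, $s=0$. General $s$ gives the hierarchy of \cite{MCCH}.

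To apply gauge transformations one must divide by generating functions and take potentials. We make this precise by calling $F$ \emph{complete} if it has the following properties.
\begin{itemize}
\item[(F1)] The constants, that is, the elements fixed by $\La$ and annihilated by all $\partial_l$, are the complex numbers.
\item[(F2)] Every nonzero (adjoint) eigenfunction of a Lax operator is invertible.
\item[(F3)] If $\partial_la=\D(b_l)$ and $\partial_jb_l=\partial_lb_j$ for all $j,l$, then the system $\D(\Omega)=a$, $\partial_l\Omega=b_l$ has a solution in $F$.
\end{itemize}

\begin{lemma}\label{complete}
Every field, and every finite product of fields, which satisfies {\rm(F1)} has a complete extension.
\end{lemma}
\begin{proof}
Let $F$ be such a product. The derivations annihilate idempotents, so by (F1) the shift permutes the factors transitively. Suppose that $h\in E(L)$ and $eh=0$ for a primitive idempotent $e$. The equation $\partial_1h=\La(h)+(u_0-1)h$ gives $e\La(h)=0$, hence $\La^{-1}(e)h=0$. By transitivity $h=0$. Adjoint eigenfunctions are treated in the same way, so (F2) holds.

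If a system in (F3) has no solution, adjoin an indeterminate $\omega$ to each factor, and put $\La(\omega)=\omega+a$, $\partial_l\omega=b_l$. Write a nonzero constant of the new product of fields as $\gamma p_1/p_2$, where $\gamma\in F$ and $p_1,p_2$ are monic coprime polynomials in $\omega$ in each factor. This form is unique, and $\partial_l$ lowers the degree of a monic polynomial. Hence $\gamma,p_1,p_2$ are constants. If $p_i=\omega^d+c\,\omega^{d-1}+\cdots$ with $d>0$, then $-c/d$ solves the system in $F$, a contradiction. So (F1) is preserved. Transfinite repetition gives (F3) without changing the number of factors.
\end{proof}

From now on $F$ is complete. The lemma applies, for instance, to the field generated by $n$, the $t_l$ and the exponentials $z^n\exp(\sum t_lz^l)$ with $z\neq0$, which contains the rational and the soliton solutions.

By the zero curvature equations, the maps $\nabla_lX=\partial_lX+XB_l$ commute. If $P$ is local and $h\in E(L)$, then $\partial_l(P(h))=(\nabla_lP)(h)$. For $r\in E^*(L)$, (\ref{i1}) gives $\nabla_l(\D^{-1}r)=(\D^{-1}rB_l)_+$. Therefore the system
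\begin{equation}\label{pot}
\D(\Omega)=rh,\qquad \partial_l\Omega=(\D^{-1}rB_l)_+(h)
\end{equation}
is compatible. Its solution $\Omega(h,r)\in F$ is the usual squared eigenfunction potential. It is unique up to an additive complex constant.

\begin{lemma}\label{act}
Let $L,L'$ be Lax operators and $X=R+\sum_iq_i\D^{-1}r_i$, where $R$ is local, $q_i\in E(L')$ and $r_i\in E^*(L)$. Suppose that $\partial_lX=B'_lX-XB_l$ for all $l$. Then, for $h\in E(L)$,
\begin{equation}\label{bracket}
X[h]:=R(h)+\sum_iq_i\,\Omega(h,r_i)\in E(L').
\end{equation}
\end{lemma}
\begin{proof}
Put $Y=X-R$ and $Z_l=(B_l'Y-YB_l)_+$. By (\ref{i1}), $\partial_lY=(B'_lY-YB_l)_-$. Hence $\partial_lR=B_l'R-RB_l+Z_l$, and so $(\partial_l-B'_l)(R(h))=Z_l(h)$. By (\ref{i4}) and (\ref{pot}), $(\partial_l-B_l')\big(\sum_iq_i\Omega(h,r_i)\big)=-Z_l(h)$.
\end{proof}

\section{Gauge transformations and the number of components}\label{s3}

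A monic operator $T$ is a \emph{gauge operator} from $L$ to $L'=TLT^{-1}$ if
\begin{equation}\label{gauge}
\partial_lT=B'_lT-TB_l,\qquad l=1,2,\dots,
\end{equation}
for some difference operators $B_l'$. Since $(\partial_lT)T^{-1}$ has negative order, $B_l'=(L'^{\,l})_+$, and $L'$ is a Lax operator. Products and inverses of gauge operators are gauge operators. So is the shift $\La$, and it preserves $\Cm$.

\begin{lemma}[\cite{Oe96,LiuCH}]
For nonzero $f\in E(L)$ and $r\in E^*(L)$,
\[
T_d(f)=\La(f)\circ\D\circ f^{-1},\qquad T_i(r)=\La^{-1}(r^{-1})\circ\D^{-1}\circ r
\]
are gauge operators of $L$.
\end{lemma}

We call these operators \emph{steps}. The next lemma collects standard facts in the form we need. We write $W_N(f_1,\dots,f_N)=\det(\D^{a-1}f_b)_{a,b=1}^N$, with $W_0=1$.

\begin{lemma}\label{TU}
{\rm(a)} The inverse of a step is a step of the other type.

{\rm(b)} Let $U\subset E(L)$ have dimension $N$. There is exactly one monic difference operator $T_U$ of order $N$ which annihilates $U$. It is a product of $N$ steps $T_d$. It maps $E(L)$ onto $E(L_U)$ with kernel $U$, where $L_U=T_ULT_U^{-1}$. The $\D$-Wronskian of a basis of $U$ is invertible.
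\end{lemma}
\begin{proof}
(a) If $r=\La(f^{-1})$, then $T_d(f)^{-1}=f\D^{-1}r=T_i(r)$. Suppose that this is a gauge operator from $L'$ to $L$. The negative part of its equation (\ref{gauge}) reads
\[
(\partial_lf-B_l(f))\D^{-1}r+f\D^{-1}(\partial_lr+B_l'^*(r))=0.
\]
So $f\in E(L)$ if and only if $r\in E^*(L')$.

(b) By (\ref{gauge}), $T_d(f)$ maps $E(L)$ to $E(L')$. If it annihilates $h\in E(L)$, then $c=h/f$ is fixed by $\La$. Hence $\partial_lh=B_l(cf)=c\,\partial_lf$, so $\partial_lc=0$ and $c\in\C$. If $h'\in E(L')$, then $f\Omega(h',r)$ is a preimage of $h'$, and it lies in $E(L)$ by Lemma \ref{act}.

For a basis $f_1,\dots,f_N$ of $U$, put $T_0=1$ and $T_j=T_d(T_{j-1}(f_j))\circ T_{j-1}$. By induction $T_U=T_N$ has the stated mapping properties. Row operations give $W_N(f_1,\dots,f_N)=\prod_jT_{j-1}(f_j)$, which is invertible. Thus no nonzero difference operator of order less than $N$ annihilates $U$, and uniqueness follows.
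\end{proof}

Consider now a Lax operator for which
\begin{equation}\label{form}
A:=L^k=R+\sum_iq_i\D^{-1}r_i,\qquad R\text{ local},\quad q_i\in E(L),\quad r_i\in F,
\end{equation}
where the sum is finite.

\begin{lemma}\label{tensor}
The tensor $\sum_iq_i\otimes r_i\in E(L)\otimes_\C F$ and the operator $R$ depend only on $L$. If the $q_i$ are independent, then $r_i\in E^*(L)$.
\end{lemma}
\begin{proof}
Let the $q_i$ be independent and $\sum q_i\D^{-1}g_i\equiv0$. Then $\sum\La^j(q_i)g_i=0$ for all large $j$. The $\D$-Wronskian of the $q_i$ is invertible, so all $g_i$ vanish. This proves the first claim. By (\ref{lax}) and (\ref{i2}), $\sum q_i\D^{-1}(\partial_lr_i+B_l^*(r_i))\equiv0$, which proves the second.
\end{proof}

The rank $\rho(L)$ of this tensor is the \emph{number of components} of $L$. In a shortest expression (\ref{form}) both the $q_i$ and the $r_i$ are independent, and the $q_i$ span a space $Q(L)$ of dimension $\rho(L)$. More generally, the $q_i$ span $Q(L)$ whenever the $r_i$ are independent. For $h\in E(L)$ we define $A[h]\in E(L)$ by (\ref{bracket}), using a shortest expression. A change of the potentials adds an arbitrary element of $Q(L)$ to $A[h]$, and $h\mapsto A[h]$ is linear modulo $Q(L)$.

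Let $A^\circ\in F((\La))$ be obtained from (\ref{form}) by expanding $\D^{-1}$ as $-\sum_{j\ge0}\La^j$. We call $L$ \emph{constrained} if it has the form (\ref{form}) and $A^\circ$ contains only powers $\La^j$ with $j\ge s$. The operator $\La^s\D^{-1}-\D^{-1}$ is local, and the new expansion of $\La^s\D^{-1}$ is $-\sum_{j\ge s}\La^j$. Hence
\begin{equation}\label{member}
L\in\Cm\iff L\text{ is constrained and }\rho(L)\le m.
\end{equation}

\begin{theorem}\label{count}
Every step takes a constrained Lax operator to a constrained one. Let $L$ be constrained. For a finite-dimensional subspace $U\subset E(L)$, put $\wh U=Q(L)+U+A[U]$. Then
\begin{equation}\label{rho}
Q(L_U)=T_U(\wh U),\qquad \rho(U):=\rho(L_U)=\dim\wh U-\dim U.
\end{equation}
Consequently $|\rho(U)-\rho(U')|\le1$ if $U$ is a hyperplane in $U'$, and for any $U,U'$
\begin{equation}\label{sub}
\rho(U+U')+\rho(U\cap U')\le\rho(U)+\rho(U').
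\end{equation}
\end{theorem}
\begin{proof}
Let $T=T_d(f)$, $L'=TLT^{-1}$, $A'=L'^{\,k}$ and $r=\La(f^{-1})$. Suppose that $L$ has a shortest expression (\ref{form}), and put $\Omega_i=\Omega(f,r_i)$. For any $g\in F$, (\ref{i2}) and (\ref{i3}) give
\begin{equation}\label{Af}
A\circ f\D^{-1}g\equiv A[f]\D^{-1}g-\sum_iq_i\D^{-1}\La(\Omega_i)g.
\end{equation}
Since $T^{-1}=f\D^{-1}r$, we recover the one-step formula of \cite{LCH,MCCH}:
\begin{equation}\label{one}
A'\equiv T(A[f])\D^{-1}r-\sum_iT(q_i)\D^{-1}\La(\Omega_i)r.
\end{equation}
So $L'$ has the form (\ref{form}). Conversely, let $L'$ have that form, with eigenfunctions $q_i'$. By (\ref{i2}) and (\ref{i3}), so does $A=f\D^{-1}r\circ A'\circ T$, with the eigenfunctions $f$ and $f\Omega(q_i',r)$.

The identities (\ref{i2}) and (\ref{i3}) also hold in $F((\La))$, with the same local remainders. Hence $A'^{\,\circ}=TA^\circ T^{-1}$ in that ring. As $T=\La-\La(f)/f$ is a unit of $F[[\La]]$, the operator $L$ is constrained if and only if $L'$ is. By Lemma \ref{TU}(a) this covers both types of steps.

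The functions $1,\Omega_1,\Omega_2,\dots$ are independent, because $\D(\Omega_i)=fr_i$. So the right factors in (\ref{one}) are independent, and
\begin{equation}\label{Q1}
Q(L')=T\big(Q(L)+\C A[f]\big).
\end{equation}
We claim further that
\begin{equation}\label{inter}
A'[T(h)]-T(A[h])\in Q(L')\qquad\text{for all }h\in E(L).
\end{equation}
If a difference operator $P$ annihilates $Q(L)$, then $PA$ is local and $(PA)(h)=P(A[h])$, by (\ref{i1}) and (\ref{i4}). Apply this to $L'$ with $P'=T_{Q(L')}$, and to $L$ with $P'T$. From $P'A'T=P'TA$ we see that $P'$ annihilates the eigenfunction in (\ref{inter}). Lemma \ref{TU}(b) proves the claim.

By induction on $\dim U$, (\ref{Q1}) and (\ref{inter}) give $Q(L_U)=T_U(\wh U)$, together with (\ref{inter}) for $T_U$. The kernel of $T_U$ is $U$, so (\ref{rho}) follows. Adding one vector to $U$ raises $\dim\wh U$ by $0$, $1$ or $2$. Finally, $\wh{U+U'}=\wh U+\wh{U'}$ and $\wh{U\cap U'}\subset\wh U\cap\wh{U'}$, which gives (\ref{sub}).
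\end{proof}

\textbf{Remark.} Formula (\ref{rho}) is the discrete counterpart of the Grassmannian description of the constrained KP hierarchy in \cite{HL1}. For $L=\D$ it is the criterion of \cite{LH}. It also identifies the steps inside $\Cm$. If $\rho(L)=m$, then $T_d(f)$ stays in $\Cm$ exactly when $f\in Q(L)$, or $A[f]=\lambda f$ for some $\lambda\in\C$ and some choice of potentials. These are the two known choices. If $\rho(L)<m$, then every $f$ is allowed, and one may regard $f$ as $q_m$ with $r_m=0$. The allowed steps $T_i$ are the inverses of these.

\textbf{Remark.} There is a duality between the two types. Equip $F$ with $\La^{-1}$ and $-\partial_l$ in place of $\La$ and $\partial_l$. Then $F$ is again complete and $L^*$ is a Lax operator. The correspondence $L\mapsto L^*$, $T\mapsto(T^{-1})^*$ preserves $\Cm$ and $\rho$. It interchanges $q_i$ with $r_i$, and $T_d$ with $T_i$.

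\section{Factorization of successive gauge transformations}\label{s4}

A \emph{chain} is a finite sequence of steps of either type,
\[
L=L^{(0)}\xrightarrow{T^{(1)}}L^{(1)}\xrightarrow{T^{(2)}}\cdots\xrightarrow{T^{(N)}}L^{(N)}=L',
\]
with arbitrary generating functions. Its \emph{product} is $T^{(N)}\circ\dots\circ T^{(1)}$. The chain is \emph{admissible} if every $L^{(j)}$ lies in $\Cm$. It is \emph{reduced} if no shorter chain from $L$, admissible or not, has the same product.

We first translate chains into linear algebra. Two finite-dimensional subspaces are \emph{neighbours} if one is a hyperplane in the other. A \emph{path} is a sequence of subspaces in which consecutive terms are neighbours. The least length of a path from $U$ to $U'$ is
\[
d(U,U')=\dim(U+U')-\dim(U\cap U').
\]
Replacing one argument by a neighbour changes $d$ by $\pm1$. A \emph{base} of $L$ is a Lax operator $L_0$ together with a subspace $U\subset E(L_0)$ such that $L=(L_0)_U$. A path $U=K_0,\dots,K_N$ in $E(L_0)$ defines a chain from $L$, whose steps are $T_{K_j}T_{K_{j-1}}^{-1}$.

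If $L_0=(L_1)_Z$, we can \emph{lower} the base to $L_1$ by replacing each $K\subset E(L_0)$ with its preimage under $T_Z$. This replaces $T_K$ by $T_KT_Z$. Hence it preserves inclusions, the distance $d$, and the chains defined by paths.

\begin{lemma}\label{base}
Given finitely many chains from $L$, any base of $L$ can be lowered so that all of them are defined by paths. A chain defined by a path from $U$ to $U'$ is reduced if and only if its length is $d(U,U')$.
\end{lemma}
\begin{proof}
We treat the steps one at a time. Suppose that a chain has been followed up to the subspace $K$. If the next step is $T_d(h)$, write $h=T_K(f)$ with $f\in E(L_0)$ and pass to $K+\C f$.

Let the next step be $T_i(r)$. By the adjoint of (\ref{gauge}), $r_0=T_K^*(r)$ lies in $E^*(L_0)$. If $r_0\ne0$, lower the base by means of $T_Z=T_i(r_0)^{-1}$. Then $(T_KT_Z)^*(r)=T_Z^*(r_0)=0$. So we may assume that $r_0=0$. By (\ref{i1}), the gauge operator $S=T_i(r)T_K$ is then a monic difference operator of order $\dim K-1$. Write $T_i(r)^{-1}=T_d(g)$. From $T_d(g)S=T_K$ we get $S(K)\subset\C g$. Thus $S$ annihilates a hyperplane $K'\subset K$, and $S=T_{K'}$.

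The product $T_{U'}T_U^{-1}$ determines the end $U'$ of the path, and lowering preserves $d$. This gives the last assertion.
\end{proof}

If $L$ is constrained, then so is every base $L_0$ and every $(L_0)_K$. We use the notation $A$, $\wh K$, $\rho(K)$ of Theorem \ref{count} for $L_0$. By (\ref{member}), a path defines an admissible chain if and only if $\rho\le m$ on it.

Let $J\subset V$ be finite-dimensional subspaces of $E(L_0)$. The \emph{pencil of $J\subset V$} is the pair of linear maps
\[
\alpha,\beta:V/J\longrightarrow\wh V/\wh J,\qquad\alpha f=f,\quad\beta f=A[f].
\]
Their images together span $\wh V/\wh J$. For $J\subset K\subset V$, (\ref{rho}) gives
\begin{equation}\label{delta}
\rho(K)=\rho(J)+\delta(K/J),\qquad\delta(X)=\dim(\alpha X+\beta X)-\dim X.
\end{equation}

Kronecker's theorem \cite[Chapter XII]{Ga} states that the source and the target of such a pencil split simultaneously into a direct sum of blocks of four kinds. The source of a block has a basis $f_1,\dots,f_N$ with $N\ge1$, which we call a \emph{string}. Its target is spanned by the $\alpha f_j$ and $\beta f_j$, subject only to the following relations.
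\begin{center}
\renewcommand{\arraystretch}{1.25}
\small
\begin{tabular}{lll}
\hline
string & relations & $\delta\langle f_1,\dots,f_j\rangle$, $j=1,\dots,N$\\
\hline
closed & $\alpha f_1=0,\ \alpha f_{j+1}=\beta f_j,\ \beta f_N=0$ & $0,\dots,0,-1$\\
Jordan & $\beta f_j=\lambda\alpha f_j+\alpha f_{j-1}$, with $f_0=0$ & $0,\dots,0$\\
single-channel & $\alpha f_1=0,\ \alpha f_{j+1}=\beta f_j$ & $0,\dots,0$\\
open & $\alpha f_{j+1}=\beta f_j$ & $1,\dots,1$\\
\hline
\end{tabular}
\end{center}
Here $\lambda\in\C$, and $\alpha f_{j+1}=\beta f_j$ is imposed for $1\le j<N$. The last column follows from the relations. Since $\delta$ is additive over the blocks,
\begin{equation}\label{oc}
\rho(V)-\rho(J)=\#\{\text{open strings}\}-\#\{\text{closed strings}\}.
\end{equation}

\begin{lemma}\label{flag}
For $J\subset V$ there is an increasing path from $J$ to $V$ on which $\rho\le\max(\rho(J),\rho(V))$.
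\end{lemma}
\begin{proof}
Add the vectors of the strings to $J$ one at a time, each string in its own order. Take the closed strings first and the open strings last. By the table, $\rho$ does not increase before the open strings are reached, and does not decrease afterwards.
\end{proof}

\begin{theorem}\label{gen}
Let $L,L'\in\Cm$, and let $T$ be the product of any chain from $L$ to $L'$. Then $T$ is the product of a reduced admissible chain. This chain can be chosen so that $\rho(L^{(j)})\le\max(\rho(L),\rho(L'))$ for all $j$, and so that either all $T_d$ precede all $T_i$, or all $T_i$ precede all $T_d$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{base}, starting from the base $L_0=L$, $U=0$. We get $T=T_{U'}T_U^{-1}$ over some base. Put $\mu=\max(\rho(U),\rho(U'))\le m$. By (\ref{sub}), at least one of the spaces $K=U+U'$ and $K=U\cap U'$ has $\rho(K)\le\mu$. Join $U$ to $K$ and $K$ to $U'$ by Lemma \ref{flag}. The resulting path has length $d(U,U')$, and $\rho\le\mu$ on it.
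\end{proof}

It is not necessary to assume that $T$ is a product of steps.

\begin{theorem}\label{rat}
Let $F_0$ be a field satisfying {\rm(F1)}, and let $L,L'$ be Lax operators of the form {\rm(\ref{cdkp})} over $F_0$. Let $T$ be a gauge operator from $L$ to $L'$ which is rational, that is, $PT$ is a difference operator for some nonzero difference operator $P$ over $F_0$. Then, over a suitable complete extension of $F_0$, we have $T=\La^j\circ T'$, where $j\in\mathbb Z$ and $T'$ is the product of a reduced admissible chain.
\end{theorem}
\begin{proof}
We use the existence theorem for Picard--Vessiot extensions \cite[Section 4]{AM} in the following form. Over a finite product of fields with constants $\C$, consider a compatible matrix system $\La(Y)=CY$, $\partial_lY=C_lY$ with $C$ invertible. Then it has an invertible solution over an extension which is again a finite product of fields with constants $\C$.

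Let $\mathcal D=F_0[\La]$. The maps $\nabla_l$ preserve $\mathcal D$, and by (\ref{gauge}) they preserve $\mathcal DT$. The nonzero left ideal $\mathcal D\cap\mathcal DT$ has a monic generator $S=PT$, with $P\in\mathcal D$ monic. Since $\nabla_lS\in\mathcal DS$, the operator $S$ is a gauge operator of $L$. Hence $P=ST^{-1}$ is a gauge operator of $L'$.

Write $S=S_0\La^a$, where $S_0\in\mathcal D$ has order $N$ and a nonzero coefficient of $\La^0$. Then $S_0$ is a gauge operator of $\tilde L=\La^aL\La^{-a}$. Left multiplication by $\La$ and the maps $\nabla_l$ of $\tilde L$ act on $\mathcal D/\mathcal DS_0$ and commute. Their matrices $C,C_l$ in the basis $1,\La,\dots,\La^{N-1}$ therefore form a compatible system, and the companion matrix $C$ is invertible. Each column of a solution has the form $(f,\La f,\dots,\La^{N-1}f)^t$, with $S_0(f)=0$ and $\partial_lf=\tilde B_l(f)$. So, after an extension, $S_0$ annihilates an $N$-dimensional space $U_1$ of eigenfunctions.

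Treat $P=P_0\La^b$ in the same way, and then apply Lemma \ref{complete}. By Lemma \ref{TU}, $S_0=T_{U_1}$ and $P_0=T_{U_2}$ for some $U_2$. Hence
\[
T=\La^{a-b}\circ T',\qquad T'=\La^{-a}\,T_{U_2}^{-1}T_{U_1}\,\La^a.
\]
Conjugation by $\La^{-a}$ only shifts the generating functions. So $T'$ is the product of a chain from $L$ to $\La^{b-a}L'\La^{a-b}\in\Cm$, and Theorem \ref{gen} applies.
\end{proof}

In the next two examples $L_0=\La$, so that $Q(L_0)=0$ and $A[h]=\La^k(h)$.

\begin{example}
A reduced chain with ends in $\mathcal C_1$ can pass through arbitrarily many components. Let $e_j=z_j^n\exp(\sum_lt_lz_j^l)$ for $1\le j\le2p$, where the numbers $\lambda_j=z_j^k$ are nonzero and distinct. The space $U=\{\sum c_je_j:\sum c_j=0\}$ has $\rho(U)=1$. If $T_U$ is built from a basis which begins with $e_1-e_2,\dots,e_{2p-1}-e_{2p}$, then the $p$-th Lax operator has $p$ components. An admissible chain is given by the open string
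\[
f_a=\sum_j\frac{\lambda_j^{a-1}e_j}{\prod_{i\ne j}(\lambda_j-\lambda_i)},\qquad a=1,\dots,2p-1.
\]
\end{example}

\begin{example}\label{order}
The order of the two types in Theorem \ref{gen} cannot be prescribed, even if longer chains are allowed. Let $m\ge1$. Let $F$ be any complete extension of the field generated by independent variables $\La^j(f_i)$, where $0\le i\le m$, $j\in\mathbb Z$ and $\partial_lf_i=\La^l(f_i)$. The spaces $U=\langle f_1,\dots,f_m\rangle$ and $U'=\langle f_0,\dots,f_{m-1}\rangle$ have $\rho=m$ and $d(U,U')=2$.

A chain with product $T_{U'}T_U^{-1}$ in which all $T_d$ come first passes through $(L_0)_K$ for some $K\supset U+U'$. For every $j$,
\[
(m+1)(j+1)\le\dim(K+\La^kK+\dots+\La^{jk}K)\le\dim K+j\rho(K).
\]
Hence $\rho(K)\ge m+1$, and the chain is not admissible. The dual example excludes the opposite order.
\end{example}

\section{Relations among successive gauge transformations}\label{s5}

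We consider two operations on a pair of consecutive steps of a chain. If the product of the pair is $1$, a \emph{cancellation} deletes the pair. Otherwise, an \emph{exchange} replaces it by another pair of steps with the same product.

In terms of paths, an exchange replaces $K_j$ by another common neighbour of $K_{j-1}\ne K_{j+1}$. The four subspaces involved have the form $Z$, $Z+\C f_1$, $Z+\C f_2$, $Z+\langle f_1,f_2\rangle$. So every exchange is a rearrangement of the classical permutability formula
\[
T_d\big(T_d(f_1)(f_2)\big)\circ T_d(f_1)=T_d\big(T_d(f_2)(f_1)\big)\circ T_d(f_2);
\]
compare the three commutation relations in \cite[Section 2]{MCCH}. Example \ref{order} shows that an exchange may lead out of $\Cm$. We shall prove that such exchanges are never needed.

Fix a constrained base and subspaces $U,U'$ with $\rho(U),\rho(U')\le m$ and $d=d(U,U')\ge2$. A neighbour $K$ of $U$ is \emph{forward} if $d(K,U')=d-1$, and \emph{good} if in addition $\rho(K)\le m$. Two good neighbours are \emph{linked} if they have a common neighbour $M$ with $d(M,U')=d-2$ and $\rho(M)\le m$.

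\begin{lemma}\label{link}
Any two good neighbours of $U$ are joined by a sequence of good neighbours in which consecutive terms are linked.
\end{lemma}
\begin{proof}
Put $J=U\cap U'$ and $V=U+U'$. The forward neighbours are of two kinds. The \emph{upper} ones are the spaces $G=U+\C v$ with $v\in U'\setminus U$. The \emph{lower} ones are the hyperplanes $H\subset U$ which contain $J$. Two distinct forward neighbours always have a common neighbour $M$ at distance $d-2$ from $U'$, namely
\[
M=G_1+G_2,\qquad M=H_1\cap H_2,\qquad\text{or}\qquad M=H+\C v=H+(G\cap U').
\]
Only the inequality $\rho(M)\le m$ is in question.

If some good neighbour has $\rho\le m-1$, it is linked to all the others, since $\rho$ changes by at most $1$ between neighbours. So assume that every good neighbour has $\rho=m$. A good neighbour exists by Theorem \ref{gen}, and therefore $\rho(U)$ is $m-1$ or $m$.

We shall use two models in binary forms. For an open string of length $N$, put $f_j=x^{N-j}y^{j-1}$. The source and the target of the block become the forms of degrees $N-1$ and $N$, and $\alpha,\beta$ become multiplication by $x,y$. For a closed string of length $N\geq2$, the duals of the source and the target are the forms of degrees $N-1$ and $N-2$, and the transposes of $\beta,\alpha$ are multiplication by $x,y$.

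\smallskip
\emph{Case 1: $\rho(U)=m-1$.} Every forward neighbour is good, and so has $\rho=m$. All strings of the pencil of $U\subset V$ are open, because the first vector of any other string would give an upper neighbour with $\rho\le\rho(U)$. All strings of the pencil of $J\subset U$ are closed, because omitting the last vector of any other string would give a lower neighbour with $\rho\le\rho(U)$. Let $a$ and $b$ be the numbers of strings of these two pencils. By (\ref{oc}), $\rho(V)=\rho(U)+a$ and $\rho(J)=\rho(U)+b$. Then (\ref{sub}) gives
\[
a+b\le\rho(U')-\rho(U)\le1.
\]
So there is only one string in total, and it has length $d$.

The good neighbours now correspond to the nonzero forms of degree $d-1$, up to scalars. Such a form is a vector of $V/U$ if $a=1$, and a linear functional on $U/J$ if $b=1$. Consider two non-proportional forms $\ell_1g$ and $\ell_2g$, where $\ell_1,\ell_2$ are linear. They span $\langle xg,yg\rangle$.

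If $a=1$, then $X=M/U=\langle xg,yg\rangle$ and $\alpha X+\beta X=\langle x^2g,xyg,y^2g\rangle$. So $\rho(M)=\rho(U)+1=m$. If $b=1$, then $X=M/J$ is the annihilator of $xg$ and $yg$, and the functional $g$ annihilates $\alpha X+\beta X$. So $\dim(\alpha X+\beta X)\le d-2=\dim X$, and $\rho(M)\le\rho(J)=m$. In both cases the two neighbours are linked. Every binary form splits into linear factors over $\C$, and we can change these factors one at a time.

\smallskip
\emph{Case 2: $\rho(U)=m$.} Two distinct good upper neighbours meet in $U$, and two distinct good lower neighbours have sum $U$. By (\ref{sub}), good neighbours of the same kind are linked. It remains to find one linked pair of different kinds, assuming that a good upper neighbour $G=U+\C v$ with $v\in U'$ and a good lower neighbour $H$ both exist.

(i) Suppose that $\rho(J)<m$. By (\ref{oc}), the pencil of $J\subset U$ has an open string, of some length $N\ge1$. Since $\rho(G)=\rho(U)$, there is $(c_1,c_2)\ne(0,0)$ such that
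\[
w=c_1v+c_2A[v]\in\wh U.
\]
The component of $w$ in the target of the open block is a form of degree $N$. It vanishes at some point $(x_0,y_0)\ne(0,0)$. Taking the component in this block and evaluating it at $(x_0,y_0)$ defines nonzero functionals $\psi$ on $U/J$ and $\varphi$ on $\wh U/\wh J$. They satisfy $\varphi\alpha=x_0\psi$ and $\varphi\beta=y_0\psi$.

Let $H'\subset U$ and $Y\subset\wh U$ be the hyperplanes defined by $\psi$ and $\varphi$. Then $J\subset H'$, $\wh{H'}\subset Y$ and $w\in Y$. Hence $\rho(H')\le m$. For $M=H'+\C v$ we have $\wh M\subset Y+\langle v,A[v]\rangle$, so $\dim\wh M\le\dim Y+1=\dim\wh U$. As $\dim M=\dim U$, this gives $\rho(M)\le m$. Thus $H'$ is good and is linked to $G$.

(ii) Suppose that $\rho(V)<m$. By (\ref{oc}), the pencil of $U\subset V$ has a closed string. Choose representatives $f_1,\dots,f_N\in U'$ of it, and fix the functions $A[f_j]$. Put
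\[
v'=\sum_{j=1}^Nx^{N-j}y^{j-1}f_j,\qquad w=xv'-yA[v'].
\]
Then
\[
w=x^Nf_1+\sum_{j=1}^{N-1}x^{N-j}y^j\big(f_{j+1}-A[f_j]\big)-y^NA[f_N].
\]
By the relations of a closed string, all coefficients of this form lie in $\wh U$. Since $\rho(H)=\rho(U)$, the space $\wh U/\wh H$ has dimension one. So we can choose $(x,y)\ne(0,0)$ with $w\in\wh H$. For this choice $v'\in U'\setminus U$, and the vectors $v',A[v']$ are dependent modulo $\wh H$, hence also modulo $\wh U$. It follows that $\rho(H+\C v')\le m$ and $\rho(U+\C v')\le m$. Thus $U+\C v'$ is good and is linked to $H$.

(iii) Suppose that $\rho(J)\ge m$ and $\rho(V)\ge m$. We have $G+U'=V$ and $H\cap G\cap U'=J$. Two applications of (\ref{sub}) give
\begin{align*}
&\rho(G\cap U')\le\rho(G)+\rho(U')-\rho(V)\le m,\\
&\rho\big(H+(G\cap U')\big)\le\rho(H)+\rho(G\cap U')-\rho(J)\le m.
\end{align*}
So $H$ and $G$ are linked.
\end{proof}

The induction below follows the pattern of the theorems of Matsumoto and Tits on words in Coxeter groups \cite{Ma,Ti}. Lemma \ref{link} takes the place of the braid relations.

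\begin{theorem}\label{rel}
Let two admissible chains start at the same Lax operator and have the same product, and let the second be reduced. Then the first can be turned into the second by finitely many exchanges and cancellations, in such a way that every intermediate chain is admissible. In particular, any two admissible chains with the same start and the same product can be brought to one common chain by these operations inside $\Cm$.
\end{theorem}
\begin{proof}
By Lemma \ref{base}, both chains are defined by paths from $U$ to $U'$ over one base. All paths in this proof satisfy $\rho\le m$. By the proof of Theorem \ref{gen}, any two subspaces with $\rho\le m$ are joined by such a path whose length is their distance. We call it a shortest path.

We first show, by induction on $d=d(U,U')$, that any two shortest paths from $U$ to $U'$ are related by exchanges. For $d\le1$ the paths coincide. For $d\ge2$, their second terms $K_1,K_2$ are good neighbours of $U$. If $K_1=K_2$, the induction hypothesis applies. Suppose that $K_1,K_2$ are linked through $M$, and choose a shortest path $\gamma$ from $M$ to $U'$. By induction, the given paths are related to $(U,K_1,\gamma)$ and $(U,K_2,\gamma)$, and these differ by one exchange. Every good neighbour lies on some shortest path, so Lemma \ref{link} settles the general case.

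Next we show, by induction on the length, that every path can be turned into a shortest one. Let the path start at $U$ and end with $K,K'$. By induction we may assume that its part from $U$ to $K$ is shortest. If $d(U,K')=d(U,K)+1$, we are done. Otherwise $d(U,K')=d(U,K)-1$. A shortest path from $U$ to $K'$, followed by $K$, is then a shortest path to $K$. By the first part we can pass to it by exchanges. The whole path now ends with $K',K,K'$, and one cancellation makes it shortest.

The last assertion follows because a reduced admissible chain exists by Theorem \ref{gen}.
\end{proof}

\section{Determinant representation of the transformed functions}\label{s6}

Let $L\in\Cm$ and $U\subset E(L)$. The relations in the pencil of $0\subset U$ hold modulo $Q(L)$. We can choose the potentials $\Omega(f_j,r_i)$ so that those involving $\beta$ hold exactly. A string $\eta_1,\dots,\eta_\nu$ is then a sequence of eigenfunctions of one of the following kinds:
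\begin{align*}
&\text{Jordan:}&&A[\eta_j]=\lambda\eta_j+\eta_{j-1},\quad\eta_0=0;\\
&\text{open:}&&\eta_{j+1}=A[\eta_j];\\
&\text{single-channel:}&&\eta_1\in Q(L),\quad\eta_{j+1}=A[\eta_j];\\
&\text{closed:}&&\eta_1\in Q(L),\quad\eta_{j+1}=A[\eta_j],\quad A[\eta_\nu]=0.
\end{align*}
Let $f_1,\dots,f_N$ be a basis of $U$ made of such strings, of which $o$ are open and $c$ are closed. Choose the shortest expression (\ref{form}) so that $q_1,\dots,q_p$ are the first members of the single-channel and the closed strings. Put $W=W_N(f_1,\dots,f_N)$, and let $W^{(j)}$ be the $\D$-Wronskian with $f_j$ omitted. Let $IW(r_i)$ be obtained from $W$ by replacing its last row with $\big(\Omega(f_1,r_i),\dots,\Omega(f_N,r_i)\big)$.

\begin{theorem}\label{det}
The operator $L_U$ lies in $\Cm$ if and only if $U$ has a basis made of strings with $\rho(L)+o-c\le m$. For the basis given by Kronecker's theorem, $L_U$ has exactly $\rho(L)+o-c$ components. They are the pairs
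\begin{equation}\label{d1}
q'=\frac{W_{N+1}(f_1,\dots,f_N,A[f_j])}{W},\qquad r'=(-1)^{N+j}\La\Big(\frac{W^{(j)}}{W}\Big),
\end{equation}
where $f_j$ is the last member of an open or a single-channel string, and the pairs
\begin{equation}\label{d2}
q'=\frac{W_{N+1}(f_1,\dots,f_N,q_i)}{W},\qquad r'=-\La\Big(\frac{IW(r_i)}{W}\Big),\qquad p<i\le\rho(L).
\end{equation}
If $\tau$ is a $\tau$-function of $L$, then $W\tau$ is a $\tau$-function of $L_U$.
\end{theorem}
\begin{proof}
We use the following dKP formulas from \cite{LiuCH}; see also \cite[Theorem 4.1]{LCH}:
\[
T_U(h)=\frac{W_{N+1}(f_1,\dots,f_N,h)}{W},\qquad T_U^{-1}=\sum_{j=1}^Nf_j\D^{-1}g_j,\qquad\tau\mapsto W\tau,
\]
where $g_j=(-1)^{N+j}\La(W^{(j)}/W)$. By (\ref{Af}) and (\ref{i2}),
\[
L_U^k\equiv\sum_jT_U(A[f_j])\D^{-1}g_j-\sum_iT_U(q_i)\D^{-1}\sum_j\La(\Omega(f_j,r_i))g_j.
\]
Expansion along the last row shows that the innermost sum is $\La(IW(r_i)/W)$. We have $T_U(q_i)=0$ for $i\le p$. Also $A[f_j]\in U$, unless $f_j$ ends an open or a single-channel string. So only the pairs (\ref{d1}) and (\ref{d2}) remain. Their number is
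\[
(o+p-c)+(\rho(L)-p)=\rho(L)+o-c.
\]
Thus $\rho(L_U)\le\rho(L)+o-c$ for any basis made of strings. For the Kronecker basis, equality holds by (\ref{oc}). The expression is then a shortest one, and each $r'$ lies in $E^*(L_U)$ by Lemma \ref{tensor}. The first assertion now follows from (\ref{member}).
\end{proof}

\textbf{Remark.} One single-channel string with $k=1$, $s=0$ is the case treated in \cite[Theorem 4.2]{LCH}. Products of $T_i$ are covered by duality. By Theorem \ref{gen}, the product of any chain with ends in $\Cm$ is composed of one transformation as in Theorem \ref{det} and one dual transformation, with the middle Lax operator in $\Cm$.

We say that $L$ has a \emph{terminating channel} if there are a nonzero $\eta_1\in Q(L)$ and a choice of potentials for which the sequence $\eta_{j+1}=A[\eta_j]$ reaches $0$.

\begin{corollary}\label{min}
Let $L$ be constrained and $m=\rho(L)$. Some chain leads from $L$ to an operator with fewer components if and only if $L$ or $L^*$ has a terminating channel. If neither has one, then the $T_d$ and the $T_i$ in Theorem \ref{gen} can be arranged in any prescribed order of types.
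\end{corollary}
\begin{proof}
Let $K$ be the span of a terminating sequence. Then $\wh K=Q(L)+K$ and $K\cap Q(L)\ne0$, so $\rho(K)<m$. The case of $L^*$ is dual.

Conversely, let $\rho(U')<\rho(U)=m$ over some base of $L$. By (\ref{sub}), $\rho(U+U')<m$ or $\rho(U\cap U')<m$. In the first case a product of steps $T_d$ lowers $\rho(L)$. By (\ref{oc}) its kernel contains a closed string, which is a terminating channel of $L$. In the second case the same argument applies to $L^*$.

Now suppose that $\rho\ge m$ on all subspaces, and let $\rho(U')=m$. Then $J=U\cap U'$ has $\rho(J)=m$ by (\ref{sub}). By Lemma \ref{flag} there are increasing paths $(H_a)$ from $J$ to $U$ and $(G_b)$ from $J$ to $U'$ on which $\rho=m$. Since $H_a\cap G_b=J$, (\ref{sub}) gives $\rho(H_a+G_b)\le m$. Starting from $U$, we may therefore lower $a$ and raise $b$ in any order.
\end{proof}

\section{Conclusions and Discussions}\label{s7}

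Theorems \ref{gen} and \ref{rat} show that the known elementary transformations of the cdKP hierarchy, together with the shift, generate all its rational gauge transformations. Staying inside the hierarchy costs no additional steps. Theorem \ref{rel} gives a complete set of relations among the elementary transformations, and Theorem \ref{det} makes the transformed functions explicit. By Corollary \ref{min}, the single-channel sequences of \cite{LCH} and their duals decide whether the number of components can be lowered by any chain at all. The same corollary gives a condition under which all $T_d$ may be applied first, and Example \ref{order} shows that some condition is needed.

The arguments about paths use only the formula $\rho(K)=\dim\wh K/K$. They apply equally to commensurable planes $K$ of the Segal--Wilson Grassmannian, with $\wh K=K+z^kK$, which describe the continuous constrained KP hierarchy \cite{HL1,HL2}.

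Two limitations should be noted. Condition (F2) excludes eigenfunctions which vanish identically on a part of the lattice, as happens for finite or semi-infinite lattices. Also, the proofs take roots of polynomials over $\C$, so the intermediate solutions need not be real or free of poles when the two ends are. Whether the theorems hold within a class of real regular solutions, or under the BKP and CKP reductions, is not settled here.

\begin{thebibliography}{99}

\bibitem{Ku} B. A. Kupershmidt, Discrete Lax equations and differential-difference calculus, Ast\'erisque 123 (1985).

\bibitem{HI} L. Haine and P. Iliev, Commutative rings of difference operators and an adelic flag manifold, Int. Math. Res. Not. 2000, no. 6, 281--323.

\bibitem{Oe96} W. Oevel, Darboux transformations for integrable lattice systems, in: Nonlinear Physics: Theory and Experiment, World Scientific, 1996, 233--240.

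\bibitem{LiuCH} S. W. Liu, Y. Cheng and J. S. He, The determinant representation of the gauge transformation for the discrete KP hierarchy, Sci. China Math. 53 (2010), 1195--1206; arXiv:0904.1868.

\bibitem{Oe93} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I: Constrained KP flows, Physica A 195 (1993), 533--576.

\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva, Constrained KP hierarchies: additional symmetries, Darboux--B\"acklund solutions and relations to multi-matrix models, Int. J. Mod. Phys. A 12 (1997), 1265--1340; arXiv:hep-th/9607234.

\bibitem{LCH} M. H. Li, J. P. Cheng and J. S. He, The gauge transformation of the constrained semi-discrete KP hierarchy, Mod. Phys. Lett. B 27 (2013), 1350043; arXiv:1301.1416.

\bibitem{LH} M. H. Li and J. S. He, The Wronskian solution of the constrained discrete KP hierarchy, arXiv:1404.3044.

\bibitem{OS} W. Oevel and W. Strampp, Wronskian solutions of the constrained Kadomtsev--Petviashvili hierarchy, J. Math. Phys. 37 (1996), 6213--6219.

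\bibitem{MCCH} X. P. Mu, M. Y. Chen, J. P. Cheng and J. S. He, Solutions of generalized constrained discrete KP hierarchy, arXiv:2408.00383.

\bibitem{ZCG} J. Y. Zhang, J. P. Cheng and W. C. Guan, The generalized Wronskian solutions of the constrained mKP hierarchy, arXiv:2605.25064.

\bibitem{CCW} D. Q. Chen, J. P. Cheng and S. Wang, The tau functions of the constrained CKP hierarchy, arXiv:2605.17794.

\bibitem{HL2} G. F. Helminck and J. W. van de Leur, Geometric B\"acklund--Darboux transformations for the KP hierarchy, Publ. Res. Inst. Math. Sci. 37 (2001), 479--519; arXiv:solv-int/9806009.

\bibitem{LSV} S. Li, E. Shemyakova and Th. Voronov, Differential operators on the superline, Berezinians, and Darboux transformations, arXiv:1605.07286.

\bibitem{HL1} G. F. Helminck and J. W. van de Leur, An analytic description of the vector constrained KP hierarchy, Commun. Math. Phys. 193 (1998), 627--641.

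\bibitem{Ga} F. R. Gantmacher, The Theory of Matrices, Vol. 2, Chelsea, New York, 1959.

\bibitem{AM} K. Amano and A. Masuoka, Picard--Vessiot extensions of artinian simple module algebras, J. Algebra 285 (2005), 743--767.

\bibitem{Ma} H. Matsumoto, G\'en\'erateurs et relations des groupes de Weyl g\'en\'eralis\'es, C. R. Acad. Sci. Paris 258 (1964), 3419--3422.

\bibitem{Ti} J. Tits, Le probl\`eme des mots dans les groupes de Coxeter, in: Symposia Mathematica, Vol. 1, Academic Press, London, 1969, 175--185.

\end{thebibliography}

\end{document}
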